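\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\vr}{\mathbf{r}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vh}{\mathbf{h}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\ecb}{\varepsilon_\text{cb}}
\newcommand{\ecf}{\varepsilon_\text{cf}}

\begin{document}

\title{Exact Noise Threshold of Ensemble-Based Quantum Tokens Under General Attacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a quantum coin of $M$ tokens, each an ensemble of $N$ identically prepared qubits, can be protected against every quantum attack with $M$ independent of $N$.
For independent and identical storage noise on the qubits, the answer depends on one number: the largest trace $F^*$ of the quantum Fisher information of a stored qubit.
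If $F^*>1$, a test with one collective rotation and one photon count per token makes both errors of the bank exponentially small in $M$, uniformly in $N$ and for any nonzero readout contrast.
If $F^*\le1$, no verification procedure with fixed $M$ stays secure as $N$ grows.
The threshold is an error rate of $14.6\%$ per qubit for depolarization, and $e^{-t/T_1}+e^{-2t/T_2}=1$ for relaxation.
For the test used so far, we obtain the exact optimum over all measure-and-prepare attacks and show that cloning forces $M$ to grow with $N$.
\end{abstract}

\maketitle

\section{Introduction}

Quantum money derives its security from the impossibility of copying unknown states \cite{Wiesner}.
When each secret state is stored in a single qubit, the optimal counterfeiting probability is known \cite{Molina}, and error rates below $1/6$ can be tolerated \cite{Pastawski}.
Many long-lived memories, however, are spin ensembles with only collective control and readout \cite{Review}.

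Tsunaki \textit{et al.} therefore proposed a coin whose tokens each hold $N$ copies of a secret qubit state \cite{Tsunaki}.
Bauerhenne \textit{et al.} studied forgers who measure each token along up to three axes and then prepare identical qubits \cite{Bauerhenne}.
They showed that sufficiently many tokens defeat these forgers.
Their analysis does not include collective measurements, entangled forgeries, coherent cloning, joint attacks on several tokens or storage noise.

We remove these restrictions.
Our main result is a necessary and sufficient condition on the storage noise for security with a number of tokens independent of the ensemble size.
The issued coin is unchanged, but the bank needs a new test, which compares the projection noise of a token with its response to a small secret tilt.
We also solve the forgery problem of Ref.~\cite{Bauerhenne} in closed form, and we show that a coin with a reported forgery probability of $2\cdot10^{-7}$ can be spent twice with probability above $0.89$.

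Several earlier ideas enter.
Projection noise was suggested as a security check in Ref.~\cite{Tsunaki}.
Our test is a spin analogue of Gaussian modulation with homodyne detection \cite{Grosshans}.
Its proof uses a Bayesian form of the Gill--Massar bound \cite{Gill}, related to Carlen's identity for entire functions \cite{Carlen}, and the product argument of Ref.~\cite{Molina}.
The matching attack combines local asymptotic normality \cite{Guta} with the Gaussian extension argument of Lami \textit{et al.} \cite{Lami}.
Related work treats optimal estimation \cite{Massar,Hayashi}, fidelity benchmarks \cite{Yang}, cloning fidelities \cite{Werner,Demkowicz,Fei}, broadcasting of Fisher information \cite{Lu} and the query security of money issued in many copies \cite{Hao}.
To our knowledge, it does not provide a noise threshold for ensemble tokens.

Sec.~\ref{sec:protocol} introduces the model and the two tests.
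Sec.~\ref{sec:attack} analyzes attacks on them, and Sec.~\ref{sec:coin} states the threshold for the coin.
We conclude in Sec.~\ref{sec:discussion}.
The two directions of the threshold are proved in Appendices~\ref{app:safety} and~\ref{app:attack}.

\section{Ensemble-Based Protocol with a Noisy Memory}
\label{sec:protocol}

We describe in turn a stored qubit, a token and the verification by the bank.

\subsection{Description of a Stored Qubit}

Write $\rho(\vr)=(1+\vr\cdot\boldsymbol\sigma)/2$.
A qubit is prepared with a unit Bloch vector $\vm$, the key.
Storage is an arbitrary qubit channel, known to the bank, which maps $\vm$ to $\vr(\vm)=A\vm+\mathbf c$, where $\|A\|\le1$.
With orthonormal vectors $\ve_1,\ve_2$ perpendicular to $\vm$, the trace of the quantum Fisher information matrix for tilts of the key is
\begin{align}
F(\vm)=\sum_{j=1}^2\left[|A\ve_j|^2+\frac{(\vr\cdot A\ve_j)^2}{1-|\vr|^2}\right]
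=\sum_{j=1}^2\max_{\vb\in\mathbb R^3}\left[2\,\vb\cdot A\ve_j-|\vb|^2+(\vb\cdot\vr)^2\right].
\label{equ:F}
\end{align}
If $|\vr|=1$, then $|\vr|$ is maximal, so $\vr\cdot A\ve_j=0$ and the fraction is omitted.
We set $F^*=\sup_\vm F(\vm)$.
A perfect memory has $F^*=2$.

The readout follows Ref.~\cite{Bauerhenne}.
A qubit found in the dark or bright state yields a photon with probability $P_0$ or $P_1$, respectively, and $\Delta=P_1-P_0>0$.

\subsection{Description of a Token and of the Forger}

A token is issued in the state $\Psi_\vm=\rho(\vm)^{\otimes N}$ and returns from storage as $\rho(\vr(\vm))^{\otimes N}$.
A coin has $M$ tokens with independent keys drawn from the uniform probability measure $d\vm$ on the sphere.
The operator $(N+1)\int d\vm\,\Psi_\vm$ is the identity on the symmetric subspace.

The forger receives a fresh coin and has perfect equipment.
Since one valid coin can always be handed back, the task is to produce two.
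An attack is any quantum channel from one coin to two systems of $MN$ qubits, which are verified independently with the same keys.
We denote by $\ecf$ the largest probability that both are accepted, and by $\ecb$ the probability that a stored genuine coin is rejected.
A forger who measures the coin can prepare two forgeries from the result.
By Jensen's inequality, a single forgery of this type, as considered in Ref.~\cite{Bauerhenne}, thus passes with probability at most $\sqrt{\ecf}$.

\subsection{Bank Verifies Quantum Tokens}
\label{sec:bank}

\subsubsection{Axial Test}

In Ref.~\cite{Bauerhenne}, the bank rotates $\vm$ to the dark state and accepts the token if it counts at most $n_\text{T}$ photons.
The coin passes if at least $n_\text{cT}$ tokens do.
We call a qubit flipped if it is found opposite to $\vm$.
A token with $k$ flipped qubits passes with probability
\begin{align*}
\alpha_k=\Pr\bigl[\Bin(N-k,P_0)+\Bin(k,P_1)\le n_\text{T}\bigr],
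\end{align*}
where the binomial variables are independent.
This is nonincreasing in $k$.
The acceptance operator is $O_\vm=\sum_k\alpha_k\Pi_k(\vm)$, where $\Pi_k(\vm)$ projects onto $k$ flips.

\subsubsection{Transverse Test}

Assume $F^*>1$.
For a right-handed orthonormal frame $U=(\ve_1,\ve_2,\ve_3)$ and vectors $\vb_1,\vb_2$, put
\begin{align*}
\vr_0=\vr(\ve_3),\qquad d_j=\vb_j\cdot A\ve_j,\qquad v_j=|\vb_j|^2-(\vb_j\cdot\vr_0)^2.
\end{align*}
By Eq.~\eqref{equ:F}, some frame and nonzero vectors give $\sum_j(2d_j-v_j)>1$.
By continuity, the same vectors work for nearby frames.
Hence the bank can fix $\delta\in(0,1]$, $g\ge1$, a set $\mathcal U$ of frames with Haar measure $\mu>0$, and vectors $\vb_j(U)$ with $0<|\vb_j|\le g$, such that
\begin{align}
\sum_{j=1}^2(2d_j-v_j)\ge1+\delta\qquad\text{for all }U\in\mathcal U.
\label{equ:gap}
\end{align}
For depolarization, $\vr(\vm)=\eta\vm$, one can take all frames, $\vb_j=\eta\ve_j$ and $\delta=2\eta^2-1$.
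Define the tilt width and the readout variance by
\begin{align*}
\kappa=\min\left\{1,\frac{\delta\sqrt N}{72g^2}\right\},\qquad
\nu=\frac{2\,[P_0(1-P_0)+P_1(1-P_1)]}{\Delta^2}.
\end{align*}
The bank treats each returned token as follows, using fresh private randomness.
\begin{itemize}
\item[1.] It draws independent centered normal variables $h_1,h_2$ of variance $\kappa^2$ and sets $z=(h_1+ih_2)/(2\sqrt N)$.
It then draws $U$ uniformly among the frames in which the key has stereographic coordinate $z$,
\begin{align}
\vm=\frac{(h_1\ve_1+h_2\ve_2)/\sqrt N+(1-|z|^2)\,\ve_3}{1+|z|^2}.
\label{equ:frame}
\end{align}
If $U\notin\mathcal U$, the token gets the score $S=0$ and the other steps are skipped.
\item[2.] It draws $j\in\{1,2\}$ and a sign uniformly, rotates the direction $\pm\vb_j$ to the dark state, counts $n$ photons and computes
\begin{align*}
Y=\pm|\vb_j|\,\frac{N(P_0+P_1)-2n}{\Delta\sqrt N}-\sqrt N\,\vb_j\cdot\vr_0.
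\end{align*}
\item[3.] It assigns the score
\begin{align}
S=G^2-\kappa^{-2}-v_j-\nu|\vb_j|^2-\frac\delta4,\qquad
G=\frac{h_j}{\kappa^2}+\vb_j\cdot A(h_1\ve_1+h_2\ve_2)-Y.
\label{equ:score}
\end{align}
\end{itemize}
The coin is accepted if its scores satisfy $\sum_{i=1}^MS_i\le-\mu\delta M/16$.
Because the key is uniform, $U$ is Haar distributed and independent of $\vh=(h_1,h_2)$.

\section{Attack Scenarios}
\label{sec:attack}

We first treat the axial test with a perfect memory, which is the setting of Ref.~\cite{Bauerhenne}.
We then turn to the transverse test.

\subsection{Optimal Measure-and-Prepare Attack}

Let the forger perform any measurement on the whole coin and prepare any state of $MN$ qubits from the result.
We show that the largest acceptance probability of this forged coin is exactly
\begin{align}
\Pr\bigl[\Bin(M,p^*)\ge n_\text{cT}\bigr],\qquad
p^*=\max_{0\le\ell\le N/2}\ \sum_{i=0}^{N-2\ell}\alpha_{\ell+i}\,
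\frac{\binom{2N-2\ell-i}{N}}{\binom{2N-2\ell+1}{N+1}}.
\label{equ:pstar}
\end{align}

We first diagonalize $R=(N+1)\int d\vm\,\Psi_\vm\otimes O_\vm$, whose first factor acts on the symmetric subspace, of spin $N/2$.
The second factor decomposes into spins $L/2$ with $L=N-2\ell$.
In each of them, $O_\vm$ has the eigenvalue $\alpha_{\ell+i}$ at magnetic quantum number $L/2-i$ along $\vm$.
The product of the spins $N/2$ and $L/2$ contains each total spin $J=(N+L)/2-y$, $0\le y\le L$, once.
By Schur's lemma and the Clebsch--Gordan formula for a highest weight, the eigenvalue of $R$ there is
\begin{align*}
\lambda_{\ell,y}&=\frac{N+1}{2J+1}\sum_{i=y}^L\alpha_{\ell+i}
\left|\left\langle\tfrac N2,\tfrac N2;\tfrac L2,\tfrac L2-i\,\middle|\,J,\tfrac{N+L}2-i\right\rangle\right|^2\\
&=\sum_{i=y}^L\alpha_{\ell+i}\,
\frac{(N+1)!\,(L-y)!\,i!\,(N+L-y-i)!}{y!\,(N-y)!\,(i-y)!\,(L-i)!\,(N+L-y+1)!}.
\end{align*}
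Let $w_y$ be the $(y+1)$-th smallest of $N+1$ independent uniform numbers in $[0,1]$.
Its density is $\frac{(N+1)!}{y!(N-y)!}w^y(1-w)^{N-y}$.
Euler's beta integral identifies the weights above as the distribution of $i=y+\Bin(L-y,w_y)$.
Since $w_y\ge w_0$, this variable is stochastically larger than $\Bin(L,w_0)$.
As $\alpha_k$ is nonincreasing, $\lambda_{\ell,y}\le\lambda_{\ell,0}$.
The sum in Eq.~\eqref{equ:pstar} is $\lambda_{\ell,0}$, so $0\le R\le p^*$.

Now let the forger use measurement operators $E_x$ and prepare states $\tau_x$.
Then $(N+1)^{-M}\sum_xE_x\otimes\tau_x$ is a density operator.
The probability of a pattern of accepted and rejected tokens is its expectation value of the corresponding tensor product of operators $R$ and $1-R$.
These products have a common eigenbasis.
The pattern is therefore a mixture of independent Bernoulli trials with success probabilities at most $p^*$, which proves the upper bound.

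To attain it, the forger applies the covariant measurement $(N+1)\Psi_{\vm'}\,d\vm'$ \cite{Massar,Hayashi} to each token.
The quantity $(1-\vm\cdot\vm')/2$ is then distributed as $w_0$.
Preparing $\ell$ singlet pairs and $N-2\ell$ qubits along $\vm'$ gives the acceptance probability $\lambda_{\ell,0}$.
This proves Eq.~\eqref{equ:pstar}.

For $\ell=0$, the number $K$ of flips obeys $\Pr[K\ge k]=\prod_{i=0}^{k-1}\frac{N-i}{2N+1-i}\le2^{-k}$.
The photon count is stochastically at most $K+B$, with an independent $B=\Bin(N,P_0)$.
Thus
\begin{align}
1-p^*\le\E\,2^{B-n_\text{T}-1}=2^{-n_\text{T}-1}(1+P_0)^N.
\label{equ:mpbound}
\end{align}
Tab.~\ref{tab:attack} compares this with the earlier attacks.

For $n_\text{T}=0$ we have $\alpha_k\le(1-P_1)^k$, and $1-x\le e^{-x}$ gives
$\lambda_{\ell,0}\le(1-P_1)^\ell(N+1)/(N+LP_1)$.
At $N=300$ this yields $p^*<0.502$ for Sherbrooke ($P_1\approx1$) and $p^*<0.513$ for Kyiv ($P_1=0.9571$).
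The numerical values $0.5589$ and $0.5299$ in Tab.~III of Ref.~\cite{Bauerhenne} therefore cannot be reached within the model.

\subsection{Cloning Attack}

A stronger forger applies Werner's $N\to2N$ cloner \cite{Werner} to each token and splits the output into halves.
The cloner maps $\Psi_\vm$ to $\frac{N+1}{2N+1}\Pi_\text{s}(\Psi_\vm\otimes1)\Pi_\text{s}$, where $\Pi_\text{s}$ is the symmetric projector on $2N$ qubits.
It produces $i$ flips, at uniformly random positions, with probability $\binom{2N-i}{N}/\binom{2N+1}{N+1}$.

This distribution can be generated one flip at a time.
After $i$ flips, the process stops with probability $\frac{N+1}{2N+1-i}$.
It adds a flip to a given half with probability at most $\frac{N-i}{2N+1-i}\cdot\frac N{2N-i}$, which is at most half the stopping probability.
At any stage, that half therefore receives a further flip with probability at most $1/3$.
Its number of flips obeys $\Pr[K\ge k]\le3^{-k}$.
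As in Eq.~\eqref{equ:mpbound}, each clone passes with a probability $p_\text{cl}$ satisfying
\begin{align}
1-p_\text{cl}\le3^{-n_\text{T}-1}(1+2P_0)^N.
\label{equ:clbound}
\end{align}

\begin{table}[t]
\begin{tabular}{|l|c|c||c|c|c|}
\hline
Platform & $P_0$ & $n_\text{T}$ & best attack in Ref.~\cite{Bauerhenne} & $p^*$ at least & $p_\text{cl}$ at least\\ \hline
Sherbrooke & $\approx0$ & 0 & 0.4832 & 0.508 & 0.666\\
Kyiv & $\approx0$ & 0 & 0.4651 & 0.508 & 0.666\\
Osaka & 0.02855 & 5 & 0.9384 & 0.963 & 0.992\\
Brisbane & 0.1003 & 10 & 0.9776 & 0.991 & 0.9986\\
Kyoto & 0.1916 & 14 & 0.9583 & 0.994 & 0.9988\\ \hline
\end{tabular}
\caption{Acceptance probability of a forged token in the axial test for $N=30$, with the parameters of Ref.~\cite{Bauerhenne}, whose forger is limited to the bank's readout.
The last two columns evaluate Eqs.~\eqref{equ:mpbound} and \eqref{equ:clbound}, except that $p^*\ge\alpha_0(N+1)/(2N+1)$ is used for $n_\text{T}=0$.}
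\label{tab:attack}
\end{table}

For the Brisbane coin with $N=30$, $M=1024$ and $n_\text{cT}=1021$, the best attack in Ref.~\cite{Bauerhenne} succeeds with probability $2.058\cdot10^{-7}$.
Eq.~\eqref{equ:clbound} gives $1-p_\text{cl}<0.00137$.
Each cloned coin is thus rejected with probability at most $\Pr[\Bin(1024,0.00137)\ge4]<0.055$, so $\ecf>0.89$.

No processing of the axial counts gives security with $M$ independent of $N$.
Let $0<P_0<P_1<1$.
The count from the other $N-1$ qubits is unimodal, so flipping one qubit changes the count distribution in total variation by $\Delta$ times the largest point probability of that count.
This is $O(N^{-1/2})$.
Since $\E K\le1/2$, every decision rule based on axial counts has
\begin{align}
\ecf+2\ecb\ge1-O(M/\sqrt N).
\label{equ:axial}
\end{align}
The same holds with ideal readout and a depolarizing memory, whose noise the forger can add to the clones and which only changes $P_0$ and $P_1$.
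For fixed $N$, a perfect memory and $\alpha_0>\alpha_1$, the axial test does become secure against all attacks as $M\to\infty$; see Appendix~\ref{app:safety}.

\subsection{Token Security in the Transverse Test}

The axial test misses the few flips caused by cloning because they are hidden in a background of size $\sqrt N$.
In the transverse test, cloning shifts the score by an amount that does not vanish with $N$.
A stored genuine token satisfies
\begin{align}
\E S\le-\mu\delta/8.
\label{equ:honest}
\end{align}
In contrast, there is an $s>0$, independent of $N$, such that any two tokens made from one have scores $S,S'$ with
\begin{align}
\E\,e^{-s(S+S')/2}\le1.
\label{equ:forger}
\end{align}
This holds even if the forger may postselect on a successful operation.
Both inequalities are proved in Appendix~\ref{app:safety}.

\section{Noise Threshold of the Quantum Coin}
\label{sec:coin}

We can now state the main result.
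For every qubit storage channel, the following holds.
\begin{itemize}
\item[1.] If $F^*>1$, then for all $0\le P_0<P_1\le1$ there is a $\gamma>0$, depending only on the channel and on $P_0,P_1$, such that the transverse test achieves
\begin{align}
\ecb\le e^{-\gamma M},\qquad\ecf\le e^{-\gamma M}\qquad\text{for all }N,M\ge1.
\label{equ:main1}
\end{align}
\item[2.] If $F^*\le1$, then for every fixed $M$ and every sequence of verification procedures, including arbitrary key-dependent measurements on the whole coin,
\begin{align}
\liminf_{N\to\infty}\,(\ecf+2\ecb)\ge1.
\label{equ:main2}
\end{align}
\end{itemize}
The proofs are given in Appendices~\ref{app:safety} and~\ref{app:attack}.
Collective rotations and noisy photon counting thus reach the same threshold as a bank with a quantum computer.

For depolarization, Eq.~\eqref{equ:F} gives $F^*=2\eta^2$.
The condition on the error rate per qubit is
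\begin{align*}
\frac{1-\eta}2<\frac12-\frac1{2\sqrt2}\approx14.6\%,
\end{align*}
compared with $16.7\%$ for single-qubit tokens \cite{Pastawski}.

For relaxation to the ground state during a time $t$, we have $A=\operatorname{diag}(\lambda,\lambda,\tau)$ and $\mathbf c=(0,0,1-\tau)$, with $\lambda=e^{-t/T_2}$, $\tau=e^{-t/T_1}$ and $\lambda^2\le\tau$.
The azimuthal direction contributes $\lambda^2$ to Eq.~\eqref{equ:F}.
For $\lambda^2=\tau$ and polar angle $\theta$, one has $1-|\vr|^2=\tau(1-\tau)(1-\cos\theta)^2$, and the polar direction contributes exactly $\tau$.
Further dephasing cannot increase this Fisher information.
On the other hand, measuring $\sigma_z$ already gives $\tau(1+\cos\theta)/[2-\tau(1-\cos\theta)]$, which tends to $\tau$ as $\theta\to0$.
Hence
\begin{align*}
F^*=e^{-t/T_1}+e^{-2t/T_2}.
\end{align*}
In particular, pure dephasing can be tolerated for any finite storage time.

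\section{Discussion and Outlook}
\label{sec:discussion}

We have found the exact range of storage noise in which ensemble coins resist all quantum attacks with a number of tokens independent of the ensemble size.
Within this range, $O(\log(1/\varepsilon))$ tokens bring both errors below $\varepsilon$.
With noisy readout, the axial test needs at least of order $\sqrt N$ tokens, and its parameters should be chosen with cloning in mind.

The result extends to $q$ adaptive verification attempts if the bank keeps each submitted coin and announces only its decision.
As in Ref.~\cite{Pastawski}, fixing the positions of the first two acceptances fixes all earlier replies.
Two acceptances therefore occur with probability at most $\binom q2\ecf$.

The model assumes independent storage noise, exact rotations and a calibrated readout that acts on $N$ qubits per returned token.
Devices that manipulate the readout are outside it.
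We have not optimized $\gamma$, and the constants in our proof are conservative.
Eq.~\eqref{equ:main2} concerns large ensembles at fixed $M$.
For fixed $N$, more noise may be tolerable, as the case $N=1$ shows.
Finding that threshold for every $N$, and treating correlated noise, are left open.

\appendix

\section{Safety proof of the transverse test}
\label{app:safety}

Put $\zeta=g/\Delta$, and note that $1\le\kappa^{-1}\le72g^2/\delta$ for all $N$.

\subsection{Genuine coins}

Eq.~\eqref{equ:frame} implies
\begin{align}
\sqrt N\,|\vm-\ve_3|\le|\vh|,\qquad
\bigl|\sqrt N(\vm-\ve_3)-h_1\ve_1-h_2\ve_2\bigr|\le\frac{|\vh|^2}{2\sqrt N}.
\label{equ:linear}
\end{align}
Fix $U\in\mathcal U$ and $j$.
Given $\vh$, the mean of $Y$ is $\bar Y=\sqrt N\,\vb_j\cdot A(\vm-\ve_3)$ for either sign.
Its variance, averaged over the sign, is $|\vb_j|^2-(\vb_j\cdot\vr(\vm))^2+\nu|\vb_j|^2$.
This differs from $v_j+\nu|\vb_j|^2$ by at most $2g^2|\vh|/\sqrt N$.
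Moreover,
\begin{align*}
G=\kappa^{-2}h_j-\beta(\vh)-(Y-\bar Y),\qquad
|\beta(\vh)|\le\min\left\{2g|\vh|,\frac{g|\vh|^2}{2\sqrt N}\right\}.
\end{align*}
Using $\E|\vh|\le\frac32\kappa$, $\E|\vh|^3\le4\kappa^3$ and $\E|\vh|^4=8\kappa^4$, we obtain
\begin{align*}
\E G^2-\kappa^{-2}-v_j-\nu|\vb_j|^2
\le\frac{4g\kappa}{\sqrt N}+\frac{2g^2\kappa^4}N+\frac{3g^2\kappa}{\sqrt N}
\le\frac{9g^2\kappa}{\sqrt N}\le\frac\delta8.
\end{align*}
Averaging over $U$ and $j$ proves Eq.~\eqref{equ:honest}.

Given all settings, $Y-\bar Y$ is a sum of $N$ independent centered terms, each confined to an interval of length $2\zeta/\sqrt N$.
By Hoeffding's lemma, $G$ is sub-Gaussian, and hence $S$ is subexponential, with constants independent of $N$.
The $M$ scores are independent, and the acceptance threshold exceeds the mean of their sum by at least $\mu\delta M/16$.
Bernstein's inequality gives the first bound in Eq.~\eqref{equ:main1}.

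\subsection{Two tokens made from one}

Let $\mathcal E$ be any completely positive map from the symmetric subspace to two tokens, normalized only by $\int d\vm\,\tr\mathcal E(\Psi_\vm)=1$.
It defines a joint probability distribution of the key, the settings and the outcomes.
This includes postselection.

We have $e^{-s(S+S')/2}\le(e^{-sS}+e^{-sS'})/2$, and each term on the right involves only one verification.
We may therefore evaluate the right side in an auxiliary experiment, in which both verifications share $U$ and $\vh$ and use the indices $j$ and $3-j$.
This preserves the distribution of each score.
For $U\notin\mathcal U$ the right side equals $1$.
For $U\in\mathcal U$, condition on $U$, on $j$, and on the eigenvalues of the two measured collective spin components before readout noise.
It suffices to show that $\E e^{-sS}+\E e^{-sS'}\le2$ under this conditioning.

\textit{Information about the tilt.}
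The measurement axes depend only on $U$ and $j$.
The two eigenvalues thus have likelihood $\tr(E\Psi_\vm)$, for an operator $E\ge0$ independent of $\vh$.
In a basis adapted to $U$, the key state is $(|0\rangle+z|1\rangle)/\sqrt{1+|z|^2}$.
The conditional density of $\vh$ is therefore
\begin{align*}
p(\vh)=e^{-|\vh|^2/2\kappa^2}\left(1+\frac{|\vh|^2}{4N}\right)^{-N}f,\qquad f=\sum_k|f_k(z)|^2,
\end{align*}
with finitely many complex polynomials $f_k$.
Away from the finitely many zeros of $f$, the Cauchy--Schwarz inequality gives
\begin{align*}
f^2\,\partial_z\partial_{\bar z}\ln f=f\sum_k|f_k'|^2-\Bigl|\sum_kf_k'\bar f_k\Bigr|^2\ge0.
\end{align*}
Also $N\nabla^2\ln(1+|\vh|^2/4N)=(1+|\vh|^2/4N)^{-2}\le1$, where derivatives refer to $\vh$.
It follows that
\begin{align*}
\nabla^2p-|\nabla p|^2/p=p\,\nabla^2\ln p\ge-(2\kappa^{-2}+1)\,p.
\end{align*}
Since $p$ is a Schwartz function, $\nabla^2p$ integrates to zero.
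The quantities $I_j=\int d^2h\,(\partial_jp)^2/p$ thus satisfy
\begin{align}
I_1+I_2\le2\kappa^{-2}+1.
\label{equ:fisher}
\end{align}

\textit{From information to the score.}
Let $G_0$ be the average of $G$ over the sign and the readout noise.
Under our conditioning, it is an affine function of $\vh$ with $\partial_jG_0=D_j:=\kappa^{-2}+d_j$.
For $\tilde s>0$, define $\varphi(x)=\int_0^xe^{-\tilde sy^2}dy$.
Comparing derivatives for $x\ge0$, where $\varphi(x)\le x$, shows that $\tilde s\varphi(x)^2\le1-e^{-\tilde sx^2}$.
Integration by parts gives
\begin{align*}
0\le\E\bigl[\partial_j\ln p+\varphi(G_0)\bigr]^2
=I_j-2D_j\,\E e^{-\tilde sG_0^2}+\E\varphi(G_0)^2.
\end{align*}
Hence, whenever $1+2\tilde sD_j>0$,
\begin{align}
\E e^{-\tilde sG_0^2}\le\frac{1+\tilde sI_j}{1+2\tilde sD_j}.
\label{equ:laplace}
\end{align}

\textit{Readout noise.}
Write $G=G_0-Z$.
Under our conditioning, $Z$ is centered and independent of $\vh$.
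The random sign makes each qubit dark or bright with equal probability, so $\E Z^2=\nu|\vb_j|^2$ for every spin eigenvalue.
Hoeffding's lemma gives $\E e^{xZ}\le e^{x^2\zeta^2/2}$, and therefore $\E Z^4\le16\zeta^4$.
By the Cauchy--Schwarz inequality and $e^{-x}\le1-x+x^2/2$ for $x\ge0$,
\begin{align*}
\E_Z\,e^{-sG^2}\le e^{-sG_0^2}\bigl(\E_Z\,e^{4sG_0Z}\bigr)^{1/2}\bigl(\E_Z\,e^{-2sZ^2}\bigr)^{1/2}
\le\exp\bigl(-\tilde sG_0^2-s\nu|\vb_j|^2+16s^2\zeta^4\bigr),
\end{align*}
where $\tilde s=s-4s^2\zeta^2$.
Put $C_j=\kappa^{-2}+v_j+\delta/4$.
For small $s$, Eqs.~\eqref{equ:score} and \eqref{equ:laplace} yield
\begin{align*}
\E e^{-sS}\le e^{sC_j+16s^2\zeta^4}\,\frac{1+\tilde sI_j}{1+2\tilde sD_j}
\le1+s(C_j+I_j-2D_j)+Cs^2.
\end{align*}
The numbers $C_j$, $I_j$, $|D_j|$ and $\zeta$ are bounded in terms of $g$, $\delta$ and $\Delta$.
By Taylor's theorem, the last step thus holds for $0<s\le s_0$, with $s_0$ and $C$ depending only on these three parameters.
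The same bound holds for $S'$ with the other index.
Adding the two and using Eqs.~\eqref{equ:fisher} and \eqref{equ:gap}, we find
\begin{align*}
\E e^{-sS}+\E e^{-sS'}\le2+s\Bigl[1+\frac\delta2-\sum_j(2d_j-v_j)\Bigr]+2Cs^2\le2-\frac{s\delta}2+2Cs^2.
\end{align*}
The choice $s=\min\{s_0,\delta/(4C)\}$ proves Eq.~\eqref{equ:forger}.

\subsection{Joint attacks on the coin}

We follow the product argument of Ref.~\cite{Molina}.
Let $W_\vm\ge0$ be the operator whose expectation value in a returned token is $\E e^{-sS/2}$, and set
\begin{align*}
Q=(N+1)\int d\vm\,\Psi_\vm^{\mathsf T}\otimes W_\vm\otimes W_\vm.
\end{align*}
For the Choi operator $\mathcal J$ of $\mathcal E$, Eq.~\eqref{equ:forger} reads $\tr(\mathcal JQ)\le\tr\mathcal J$.
Up to normalization, every nonzero positive operator occurs as such a $\mathcal J$.
Therefore $0\le Q\le1$.

An arbitrary attack on the coin has a Choi operator $\mathcal J_M\ge0$ of trace $(N+1)^M$.
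Since keys and settings are independent,
\begin{align*}
\E\exp\Bigl[-\frac s2\sum_{i=1}^M(S_i+S_i')\Bigr]=\frac{\tr(\mathcal J_MQ^{\otimes M})}{(N+1)^M}\le1.
\end{align*}
If both coins are accepted, the exponential is at least $e^{s\mu\delta M/16}$.
Markov's inequality gives $\ecf\le e^{-s\mu\delta M/16}$, which completes the proof of Eq.~\eqref{equ:main1}.

The same argument covers the axial test at fixed $N$ with a perfect memory.
From $\Psi_\vm\le1$ and $\tr\mathcal E(1)=N+1$, the probability that neither output has a flip is at most $\int d\vm\,\tr[\Psi_\vm^{\otimes2}\mathcal E(1)]\le\frac{N+1}{2N+1}$, which is Werner's bound.
The accepted fraction $x$ of the two tokens thus has $\E x\le\alpha_0-\gamma_0$, where $\gamma_0=N(\alpha_0-\alpha_1)/(4N+2)$.
Hoeffding's lemma gives $\E e^{sx}\le e^{s(\alpha_0-\gamma_0)+s^2/8}$, and this bound multiplies over tokens as above.
With $n_\text{cT}=\lceil M(\alpha_0-\gamma_0/2)\rceil$ and $s=2\gamma_0$, we obtain $\ecf\le e^{-M\gamma_0^2/2}$.
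Hoeffding's inequality gives the same bound for $\ecb$.

\section{Cloning attack for $F^*\le1$}
\label{app:attack}

We construct channels from one token to two such that, for almost every key, the trace distance of each output from $\rho(\vr(\vm))^{\otimes N}$ tends to zero.
Apply them to all $M$ tokens.
By dominated convergence, each forged coin then passes any verification with probability at least $1-\ecb-o(1)$.
The union bound gives Eq.~\eqref{equ:main2}.

If $A=0$, the forger simply prepares the known output.
Otherwise, the polynomial $|\vr(\vm)|^2$ does not vanish identically on the sphere.
It is not identically $1$ either.
That would require $A^{\mathsf T}\mathbf c=0$ and $A^{\mathsf T}A=1-|\mathbf c|^2$, so $A$ would be orthogonal and $F^*=2$.
Hence $0<|\vr(\vm)|<1$ for almost every key, and we consider only such keys.

\subsection{Gaussian limit}

For $0<|\vr_0|<1$, define the real $3\times3$ matrices $\Sigma=1-\vr_0\vr_0^{\mathsf T}$ and $\omega_{jk}=\sum_l\epsilon_{jkl}r_{0,l}$.
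Then $\Sigma+i\omega$ is the matrix of centered second moments of the Pauli operators in $\rho(\vr_0)$.
Let $\mathcal G(\boldsymbol\xi)$ be the Gaussian state of three canonical observables with mean $\boldsymbol\xi$ and these centered second moments.
It is the product of a displaced thermal state, for the components perpendicular to $\vr_0$, and a classical normal distribution, for the parallel component.

Local asymptotic normality (Theorem~3.1 of Ref.~\cite{Guta}) provides channels $\mathcal S_N$, depending on $\vr_0$, with
\begin{align}
\bigl\|\mathcal S_N(\mathcal G(\boldsymbol\xi))-\rho(\vr_0+\boldsymbol\xi/\sqrt N)^{\otimes N}\bigr\|_1\to0,
\label{equ:lan}
\end{align}
uniformly for $|\boldsymbol\xi|\le N^{1/10}$ and for $|\vr_0|$ in compact subsets of $(0,1)$.
The cited theorem allows any exponent below $1/4$ and uses two rotation angles and an eigenvalue as coordinates.
Passing to Bloch coordinates shifts the Gaussian mean by $O(|\boldsymbol\xi|^2/\sqrt N)=o(1)$, which changes $\mathcal G$ by $o(1)$ in trace norm.

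\subsection{Two Gaussian outputs from one coherent state}

Fix a frame with $\vr_0=\vr(\ve_3)$ and $\eta=|\vr_0|\in(0,1)$.
Put $\vu=A\ve_1-iA\ve_2$ and $H=\Sigma-\vu\vu^\dagger$.
Then
\begin{align}
H\ge0,\qquad H+i\omega\ge0.
\label{equ:H}
\end{align}
The first inequality holds because $\vu^\dagger\Sigma^{-1}\vu=F(\ve_3)\le1$.
For the second, let $\Lambda^\dagger$ be the adjoint of the storage channel and $V=\sum_jx_j(\sigma_j-r_{0,j})$ with $\mathbf x\in\mathbb C^3$.
In the state $\rho(\ve_3)$, the Schwarz inequality $\Lambda^\dagger(V^\dagger V)\ge\Lambda^\dagger(V)^\dagger\Lambda^\dagger(V)$ reads $\mathbf x^\dagger(\Sigma+i\omega)\mathbf x\ge|\vu^\dagger\mathbf x|^2$.

We now adapt the one-mode argument of Ref.~\cite{Lami} to include the classical component.
We need a real symmetric matrix $\Gamma$ with
\begin{align}
\Gamma+i\omega\ge0,\qquad\Gamma\le\Xi:=2H+i\omega.
\label{equ:Gamma}
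\end{align}
Choose the third coordinate along $\vr_0$, so that $i\omega=(-\eta\sigma_y)\oplus0$.
Eq.~\eqref{equ:H} gives $\Xi\ge\pm i\omega$.
Let $\Xi'$ be the $2\times2$ Schur complement of the entry $\Xi_{33}$, or the upper block if that entry vanishes.
Then $\Xi\ge\Xi'\oplus0$ and $\Xi'\ge\pm\eta\sigma_y$.
Write $\Xi'=\Xi_\text{r}+y\sigma_y$, with $\Xi_\text{r}\ge0$ real symmetric, and put $d=\sqrt{\det\Xi_\text{r}}$.
For real $x$, the matrix $\Xi_\text{r}+x\sigma_y$ is positive exactly when $|x|\le d$.
Thus $d\ge|y|+\eta$.
By the same criterion, $\Gamma=(\eta/d)\,\Xi_\text{r}\oplus0$ satisfies Eq.~\eqref{equ:Gamma}.

The matrix
\begin{align*}
\begin{pmatrix}H+i\omega&H-\Gamma\\H-\Gamma&H+i\omega\end{pmatrix}
\end{align*}
is unitarily equivalent to $(\Xi-\Gamma)\oplus(\Gamma+i\omega)$ and hence positive.
Write it as $\sum_{k=1}^6\mathbf w_k\mathbf w_k^\dagger$.
Take a mode $a$ in the coherent state of amplitude $(h_1+ih_2)/2$ and six vacuum modes $a_k$, and define
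\begin{align*}
\begin{pmatrix}\mathbf X\\\mathbf X'\end{pmatrix}
=\begin{pmatrix}\vu\\\vu\end{pmatrix}a+\sum_{k=1}^6\mathbf w_ka_k+\text{h.c.},
\end{align*}
with the conjugate taken entry by entry.
Each triple has mean $A(h_1\ve_1+h_2\ve_2)$ and centered second moments $\vu\vu^\dagger+H+i\omega=\Sigma+i\omega$.
The cross moments $\Sigma-\Gamma$ are real, so $\mathbf X$ commutes with $\mathbf X'$.
The triples therefore define two separate systems, each consisting of one mode and one classical variable.
This is a channel, independent of $\vh$, whose two marginals are both $\mathcal G(A(h_1\ve_1+h_2\ve_2))$.

\subsection{The attack}

The forger uses $\lceil N^{9/10}\rceil$ qubits to measure the three Pauli operators, takes the normalized estimate as $\ve_3$, and completes it to a frame.
The estimation error is of order $N^{-9/20}$.
With probability tending to one, the coordinates of the key in Eq.~\eqref{equ:frame} therefore obey $|\vh|\le N^{1/15}$, and $|\vr_0|$ lies in a fixed compact subset of $(0,1)$.
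If $|\vr_0|\in\{0,1\}$, the forger outputs an arbitrary state.

On the remaining $N'$ qubits, the forger maps the symmetric state with $k$ flips relative to $\ve_3$ to the Fock state $|k\rangle$.
The result has phases $e^{ik\arg z}$ and number distribution $\Bin(N',w)$, where $w=|z|^2/(1+|z|^2)$.
By Le Cam's inequality, this distribution is within total variation $N'w^2=o(1)$ of the Poisson distribution of mean $N'w$.
The state is thus $o(1)$-close to the coherent state of amplitude
\begin{align*}
\sqrt{N'w}\,e^{i\arg z}=(h_1+ih_2)/2+o(1),
\end{align*}
where we used $|\vh|N^{-1/10}\to0$.

The forger now applies the Gaussian channel above, followed by $\mathcal S_N$ on each output.
By Eq.~\eqref{equ:linear}, the Gaussian mean differs from $\boldsymbol\xi=\sqrt N(\vr(\vm)-\vr_0)$ by $o(1)$.
Eq.~\eqref{equ:lan} then shows that both outputs approach $\rho(\vr(\vm))^{\otimes N}$, as required.

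\section{Glossary of main variables}

\begin{center}
\begin{tabular}{|c l|}
\hline
Variable & Meaning\\ \hline
$N$, $M$ & qubits per token, tokens per coin\\
$\vm$, $\vr(\vm)$ & key, Bloch vector after storage\\
$P_0$, $P_1$, $\Delta$ & photon probabilities and their difference\\
$F^*$ & largest trace of the quantum Fisher information\\
$n_\text{T}$, $n_\text{cT}$ & token and coin thresholds of the axial test\\
$p^*$ & optimal token acceptance for a measuring forger\\
$U$, $\vh$, $\kappa$ & secret frame, tilt and tilt width\\
$S$, $\delta$, $\mu$ & score, Fisher information margin, fraction of frames used\\
$\ecb$, $\ecf$ & probabilities of false rejection and of double spending\\ \hline
\end{tabular}
\end{center}

\end{document}
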